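# Removal of the Initial Singularity by a Source Term Obeying the Strong and Dominant Energy Conditions

Claude

*Autonomous unpublished manuscript*

## Keywords

Initial singularity, energy conditions, vorticity, upper limit of temperature, generality of singularity theorems.

## Abstract

Nonsingular versions of the standard cosmology usually give up an energy condition or change the field equations. We show that neither is necessary for flat and open universes. For any $t_0>0$, the part $t\ge t_0$ of the flat radiation universe lies in a smooth, geodesically complete spacetime with bounded curvature invariants, which obeys the strong and dominant energy conditions everywhere. A causally complete variant satisfies every hypothesis of the Hawking–Penrose theorem except chronology. The open radiation universe also has a causally complete replacement of its past obeying both energy conditions, while the closed one has none. The closed timelike curves of these models never meet the Friedmann regions.

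## 1. Introduction

We keep Einstein's equations in the form
$$\mathrm{Ric}-\tfrac12(\operatorname{tr}\mathrm{Ric})\,g=T .$$
The question is whether a source $T$ obeying the energy conditions can remove the big bang while leaving the standard model unchanged after a given time.

Sudhakaran and Sivaram [1] proposed a thermal source term for this purpose. In their model the Hubble parameter jumps from $-H(0)$ to $H(0)$ at $t=0$. Hence $\mathrm{Ric}(\partial_t,\partial_t)=-3\ddot R/R$ contains the term $-6H(0)\delta(t)$. The curvature is singular at the bounce, and the strong energy condition fails there.

Other work reaches parts of the same goal.

- Smooth Friedmann bounces violate the strong energy condition or modify gravity [4, 5].
- Senovilla's radiation solution [6] is complete and obeys the energy conditions, but it has no Friedmann era and no closed trapped surface.
- Expanding Bianchi I metrics obeying the null energy condition are past incomplete in their homogeneous chart [7].
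- Gott and Li [8] place closed timelike curves before a Friedmann era, but their de Sitter stage violates the strong energy condition.

The closest result is Newman's [9]: a singularity-free spacetime with chronology violation and a non-achronal closed trapped surface. Other theorems show that chronology violation does not prevent singularities, under restrictions on the violating set or its boundary [10]. The review [11, §6.3] suggests on such grounds that it cannot help unless it extends over the whole spacetime.

Here we obtain complete spacetimes that obey both energy conditions and contain an entire exact Friedmann future, with its acausal trapped spheres. We know of no earlier example with these properties.

## 2. Basic Assumptions and Results

**(A1)** The signature is $(-,+,+,+)$. The speed of light and $8\pi G$ equal one.

**(A2)** The *energy conditions* are the strong condition $\mathrm{Ric}(X,X)\ge0$ and the dominant condition $T(X,Y)\ge0$, for all future causal $X,Y$. They imply the weak and null conditions.

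**(A3)** The given universe is a Robertson–Walker spacetime with simply connected slices and curvature index $k\in\{0,-1\}$. Its scale factor $R$ is smooth on $(0,\infty)$ with $\dot R>0$. A time $t_0>0$ is fixed.

**(A4)** If $k=0$, the density and pressure satisfy $\rho>|p|$ and $\rho+3p>0$ at $t_0$.

**(A5)** If $k=-1$, radiation dominates initially. That is, as $t_1\to0$ we have $t_1/R(t_1)\to0$, and $R(t_1t)/R(t_1)\to t^{1/2}$ in $C^2_{\rm loc}(0,\infty)$.

A *replacement of the past* is a smooth time-oriented spacetime $M\cong\mathbb R^4$ with the following properties.

- It contains disjoint closed sets $M_+$ and $M_-$, isometric to the region $t\ge t_0$ and to its time reverse.
- Future causal curves cannot leave $M_+$ or enter $M_-$.
- The energy conditions hold on $M_0=\overline{M\setminus(M_+\cup M_-)}$.

**Theorem 1.** *For $k=0$ there is a replacement of the past in which all timelike, null and spacelike geodesics are complete. Every polynomial invariant of the curvature and its derivatives is bounded on $M_0$.*

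**Theorem 2.** *For $k=0$ there is a causally geodesically complete replacement of the past, with these invariants bounded on $M_0$, in which every inextendible causal geodesic has a point where $\mathrm{Ric}(\dot\gamma,\dot\gamma)>0$. In particular the generic condition holds.*

**Theorem 3.** *For $k=-1$ there is a causally geodesically complete replacement of the past.*

**Corollary.** *Let $t_0$ lie in the expanding phase of a pure radiation universe with simply connected slices and $k\in\{-1,0,1\}$. The region $t\ge t_0$ embeds isometrically in a past timelike geodesically complete four-dimensional spacetime obeying the energy conditions if and only if $k\le0$.*

*Proof.* Radiation obeys the energy conditions. Its scale factors $R\propto t^{1/2}$ for $k=0$ and $R=(t^2+\text{const}\cdot t)^{1/2}$ for $k=-1$ satisfy (A4) and (A5) respectively. So Theorems 1 and 3 apply.

For $k=1$ we use Hawking's theorem, which needs no causality assumption. If the strong energy condition holds and there is a compact spacelike hypersurface without edge that expands everywhere, the spacetime is past timelike incomplete ([2, §8.2, Theorem 4], [3, Theorem 14.55B]). ∎

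## 3. Vorticity of Spacetime and its Term in the Field Equations

For a symmetric form $P$ put $\hat P=P-\frac12(\operatorname{tr}P)g$. Fix an orthonormal frame with $e_0$ future directed. Let $\mu(P)$ be the least value taken by $P(X,X)$ or $\hat P(X,Y)$, where
$$X=e_0+\vec x,\qquad Y=e_0+\vec y,\qquad |\vec x|,|\vec y|\le1 .$$
Call $P$ *admissible* if $\mu(P)\ge0$, and *strictly admissible* if $\mu(P)>0$. Neither property depends on the frame. The energy conditions say that Ric is admissible. The function $\mu$ is continuous and satisfies $\mu(P+P')\ge\mu(P)+\mu(P')$.

**Lemma 1.** *Let $g=g_\parallel+g_\perp$ be an orthogonal splitting into a Lorentzian and a spacelike plane. If $a\ge0$ and $P_+$ is positive semidefinite, then $a(g_\perp-g_\parallel)+P_+$ is admissible. It is strictly admissible if $P_+$ is positive definite.*

*Proof.* The form $g_\perp-g_\parallel=\operatorname{diag}(1,-1,1,1)$ is traceless, and is admissible by the Cauchy–Schwarz inequality.

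For $P=\alpha\otimes\alpha$, in every frame,
$$\hat P_{00}=\tfrac12(\alpha_0^2+|\vec\alpha|^2)\ge|\alpha_0||\vec\alpha|=|(\hat P_{0i})| .$$
So squares are admissible, and so are their sums. Positive definite forms are interior points of this set, hence strictly admissible. ∎

Now consider a stationary metric $-N^2(dx+A)^2+h$, where $N$, $A$ and $h$ do not depend on $x$. Put
$$\omega=\tfrac12N*dA,\qquad J_i=\frac1{2N^2}\nabla^j\big(N^3(dA)_{ij}\big).$$
Use the orthonormal frame with $e_0=N^{-1}\partial_x$. The Ricci components are those of the static metric $-N^2dx^2+h$, with the following additions [12, §95]:
$$2|\omega|^2\ \text{ to }00,\qquad \pm J_i\ \text{ to }0i,\qquad 2(|\omega|^2\delta_{ij}-\omega_i\omega_j)\ \text{ to }ij .$$
For $P=\operatorname{diag}(1,1,1,0)$ we have $\hat P=\frac12\operatorname{diag}(3,1,1,-1)$, so $\mu(P)\ge1$. Therefore
$$\mu(\mathrm{Ric})\ \ge\ \mu(\mathrm{Ric}_{\rm static})+2|\omega|^2-2|J| .\tag{1}$$

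Large vorticity thus favours the energy conditions. This effect is present in Gödel's universe, and Nardmann [13] used it systematically.

Our task is to switch the vorticity on from zero without letting $J$ spoil (1). We use a nearly harmonic mode, as in Hadamard's example $e^{ns}\sin ny$ for the Laplace equation. Such a mode grows over an arbitrarily short distance while $|J|/|\omega|$ stays small.

We also need a stationary region in which to do this, and we obtain it by replacing the big bang with a Killing horizon. That idea is familiar from Taub–NUT space [2, §5.8] and from string cosmology [14].

## 4. Justification for the Flat Model

### 4.1 The horizon era

Choose $t_1<t_0$ so that the inequalities of (A4) hold on $[t_1,t_0]$. Rescale the metric and coordinates so that $R(t_1)=\dot R(t_1)=1$. Define $\tau$ by $d\tau=R\,dt$ and $\tau(t_1)=1$. The metric becomes
$$g=g_\parallel+g_\perp,\qquad g_\parallel=-\frac{d\tau^2}{F}+F\,dx^2,\qquad g_\perp=r^2(dy^2+dz^2),\tag{2}$$
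with $F=R^2$ and $r=R$. At $\tau=1$ we have $(F,F',r,r')=(1,2,1,1)$.

For arbitrary $F(\tau)$ and $r(\tau)$, the warped product formulas [3, Corollary 7.43] give
$$\mathrm{Ric}=a(g_\perp-g_\parallel)+(b-a)g_\perp-\frac{r''}{r}\big(d\tau^2+F^2dx^2\big),\tag{3}$$
where
$$a=-\frac{(r^2F')'}{2r^2}-\frac{Fr''}{r},\qquad b=\frac{(Frr')'}{r^2}.$$

For $\frac12\le\tau\le1$ we replace the Friedmann functions by
$$F=\frac{1+3\ln\tau}{\tau},\qquad r=\tau-\delta_0(1-\tau)^2 .\tag{4}$$
Their values and first derivatives match at $\tau=1$. For $\delta_0=0$ we find $a=\frac32\tau^{-3}$ and $b=3\tau^{-3}$. Fix $\delta_0>0$ so small that $r>0$ and $0<a<b$ on $[\frac12,1]$. Since $r''<0$, Lemma 1 shows that Ric is strictly admissible wherever $F\ne0$.

To smooth the junction, mollify $(F,r)$ near $\tau=1$ and patch with a fixed cutoff that equals one near $\tau=1$. As the mollifier shrinks, the functions converge in $C^1$. Their second derivatives are uniformly within $o(1)$ of either the old values or, at the junction, convex combinations of the two one-sided limits. Since (3) is affine in the second derivatives, strict admissibility survives.

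The function $F$ has a simple zero at $\tau_h=e^{-1/3}$. Put $\kappa=F'(\tau_h)/2>0$ and
$$w(\tau)=(\tau-\tau_h)\exp\int_{\tau_h}^{\tau}\Big(\frac{2\kappa}{F(\tau')}-\frac1{\tau'-\tau_h}\Big)d\tau' .$$
This function is smooth, with $w'>0$ and $Fw'=2\kappa w$. Introduce Kruskal coordinates by $uv=w$ and $2\kappa x=\ln|v/u|$. Then
$$g_\parallel=-Q\,du\,dv,\qquad Q=\frac2{\kappa w'},\qquad \partial_x=\kappa(v\partial_v-u\partial_u).$$
Both $Q$ and $r$ are smooth positive functions of $uv$. The metric therefore extends smoothly to all four quadrants. We take $\partial_u$ and $\partial_v$ to be future directed.

Near $w=0$, equation (3) becomes
$$\mathrm{Ric}=a(g_\perp-g_\parallel)+(b-a)g_\perp+\beta\,(v^2du^2+u^2dv^2),\qquad \beta=-\frac{2r''}{r\,w'^2}>0 .\tag{5}$$
By Lemma 1, the energy conditions hold on the horizons too.

### 4.2 The rotating era

In the two quadrants $uv<0$ the metric is static. Put $N=\sqrt{-F}$, and define $s$ by $ds=-d\tau/(rN)$, with $s=0$ at the horizon. Let $s_i=id$, with $d>0$ so small that $s\le s_6$ corresponds to $\tau>\frac12$.

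Choose smooth positive functions $N,r,c$ of $s\in(0,\infty)$ such that:

- for $s\le s_4$, $N$ and $r$ are the functions above and $c=r$;
- for $s\ge s_5$, $N=r=1$ and $c=e^s$.

In both quadrants set
$$g=-N^2\big(dx+f(s)\sin(ny)\,dz\big)^2+r^2(ds^2+dy^2)+c^2dz^2,\tag{6}$$
$$f=\chi e^{\Phi}/m,\qquad m=(N^3/c)^{1/2}.$$
Here $\chi$ is smooth and nondecreasing, vanishes for $s\le s_1$, and equals one for $s\ge s_2$. Primes now denote $d/ds$. The exponent is fixed by
$$\Phi(s_3)=0,\qquad \Phi'=\tfrac12+(n-\tfrac12)\chi_1,$$
where $\chi_1$ is smooth with values in $[0,1]$, equals one for $s\le s_5$, and vanishes for $s\ge s_6$.

For $s\le s_1$ the metric (6) is that of §4.1. The quantities in (1) are
$$|\omega|^2=\frac{N^2}{4r^2c^2}\big(f'^2\sin^2ny+n^2f^2\cos^2ny\big),$$
$$|J|=\frac{|(m^2f')'-n^2m^2f|}{2N^2r^2}\,|\sin ny|=\frac{|m(\Psi''-n^2\Psi)-m''\Psi|}{2N^2r^2}\,|\sin ny|,$$
where $\Psi=\chi e^\Phi$.

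Below, $C$ denotes constants independent of $n$. By §4.1, $\mu(\mathrm{Ric}_{\rm static})\ge\mu_0>0$ on $[s_1,s_4]$. On $[s_4,\infty)$ we have $\mu(\mathrm{Ric}_{\rm static})\ge-C$, since the static metric is a product of a Minkowski plane and a hyperbolic plane for $s\ge s_5$. We take $n$ large and treat three ranges.

1. On $[s_1,s_2]$ we have $e^\Phi\le e^{-nd}$, so $|J|\le Cne^{-nd}$. Hence $\mu(\mathrm{Ric})\ge\mu_0/2$.

2. On $[s_2,s_4]$ we have $\Psi''=n^2\Psi$ and $f'/f=n-m'/m\ge n/2$. Thus $|J|\le Ce^\Phi$ and $|\omega|\ge ne^\Phi/C$. Completing the square gives $2|\omega|^2-2|J|\ge-C/n^2$. Again $\mu(\mathrm{Ric})\ge\mu_0/2$.

3. On $[s_4,\infty)$ put $\Lambda=f/c$. We have $\Phi\ge nd+(s-s_4)/2$, and $mc=e^{s/2}$ for $s\ge s_5$. So $\Lambda\ge e^{nd}/C$. Also $f'/f\ge1$, which gives $|\omega|\ge\Lambda/C$, while $|J|\le Cn^2\Lambda$. Hence
$$\mu(\mathrm{Ric})\ge \Lambda^2/C-Cn^2\Lambda-C\ge1 .$$

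Fix such an $n$, large enough also that
$$f'\ge0\ \text{ everywhere},\qquad f>1+c/N\ \text{ for }s\ge s_4 .\tag{7}$$
The energy conditions now hold throughout $M_0$, and strictly so off the horizons.

### 4.3 Global properties

**The manifold.** Continue $w$ to all $s$ by $d\ln|w|/ds=2\kappa r/N$. Then $w\to-\infty$ as $s\to\infty$. Let $w_+\le\infty$ be the limit of $w$ as $t\to\infty$. The spacetime is
$$M=\{(u,v):uv<w_+\}\times\mathbb R^2\cong\mathbb R^4 .$$
The sets $M_+$ and $M_-$ are the parts $t\ge t_0$ of the quadrants $u,v>0$ and $u,v<0$. The isometry $(u,v)\mapsto(-u,-v)$ reverses time. The isometry $(u,v,z)\mapsto(v,u,-z)$ exchanges the two rotating regions.

**Causality.** Put $w_1=-w(s_1)$ and call $\{w\ge-w_1\}$ the *planar zone*. There $u$ and $v$ are nondecreasing along future causal curves. Hence their signs never decrease along such curves in $M$. It follows that $M_+$ cannot be left, $M_-$ cannot be entered, and neither meets a closed timelike curve.

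Closed timelike curves do occur for $s\ge s_6$, where $\Lambda>1$ is constant. At fixed $s$ take a rectangle in $(y,z)$ with two sides of $h$-length $L$ on $ny=\pm\pi/2$. Its perimeter is $2L+2\pi/n$. With a suitable orientation $\oint A=2\Lambda L$, which exceeds the perimeter for large $L$. The lift on which $dx+A$ equals $(\oint A/\text{perimeter})$ times the length element is closed and timelike.

**Curvature.** The metric is invariant under the flows of $\partial_x$ and $\partial_z$, and under $y\mapsto y+2\pi/n$. For $s\ge s_6$ it is also invariant under $(s,z)\mapsto(s+q,e^{-q}z)$. These maps carry every point of $M_0$ into one compact set. So all curvature invariants are bounded on $M_0$.

Appendix I proves geodesic completeness, and this finishes Theorem 1. Appendix II proves Theorem 2.

## 5. The Open Universe

In hyperbolic space the length of a translation Killing field varies with position, whereas our horizon needs constant surface gravity. We remove the variation by an anisotropic stage whose duration depends on position.

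Take $t_1<t_0/3$ small and put $\epsilon=t_1/R(t_1)$. After constant rescalings, the metric in horospherical coordinates is
$$-dt^2+\frac{R(t_1t)^2}{R(t_1)^2}\big[d\xi^2+e^{2\eta}(dx^2+dz^2)\big],\qquad\eta=\epsilon\xi .$$
Using a fixed cutoff on $[2,3]$, make the scale factor equal to $t^{1/2}$ for $t\le2$. By (A5), Ric is strictly admissible on $1\le t\le3$ when $t_1$ is small.

### 5.1 The anisotropic era

Let $\psi$ be smooth, zero on $(-\infty,0]$ and one on $[8,\infty)$, with $0\le\psi'\le\frac16$ and $\psi(q)+\psi(8-q)=1$. Write $\langle\eta\rangle=\sqrt{1+\eta^2}$, $L=28+4\langle\eta\rangle$ and $q=\ln t$. For $t\le1$ use the metric
$$-dt^2+e^{2\alpha}dx^2+t\,(d\xi^2+e^{2\eta}dz^2),\qquad \alpha=\eta+\frac q2-\frac34\int_q^0\psi(-q')\,\psi(q'+L)\,dq' .\tag{8}$$
The exponent $K=\partial_q\alpha$ satisfies $\frac12\le K\le\frac54$ and $|K_q|\le\frac18$. If $\eta$ is frozen, the orthonormal Ricci components are
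$$t^{-2}\operatorname{diag}\Big(\tfrac12+K-K^2-K_q,\ \ K^2+K_q,\ \ \tfrac K2,\ \ \tfrac K2\Big).$$
Each entry is at least $1/(16t^2)$.

To restore the dependence on $\eta$ at a point $(t_*,\xi_*)$, put $t=t_*t'$ and $\xi=\xi_*+t_*^{1/2}\xi'$. Divide the metric by $t_*^2$, and rescale $x$ and $z$ so that it is Minkowskian at the point. The first and second derivatives of $\alpha$ in $(q,\eta)$ are bounded, and $d\eta/d\xi'\le\epsilon$. So the 2-jet differs from the frozen one by $O(\epsilon)$, uniformly. For small $\epsilon$, Ric is therefore positive definite, hence strictly admissible.

### 5.2 Joining to the flat model

For $q\le-L$ the integral in (8) equals $L-8$. Define
$$\Omega=e^{2\eta-30-6\langle\eta\rangle},\qquad D=e^{15+3\langle\eta\rangle},\qquad\bar t=t/\Omega,\qquad dy=\Omega^{-1/2}d\xi .$$
Since $\ln\Omega\le-L-2$, the metric (8) for $1\le\bar t\le e^2$ is
$$\Omega^2\big[-(d\bar t+\bar t\,d\ln\Omega)^2+\bar t\,(dx^2+dy^2+D^2dz^2)\big].\tag{9}$$
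The coordinate $y$ ranges over $\mathbb R$. The first two $y$-derivatives of $\ln\Omega$ and $\ln D$ are $O(\epsilon)$, and
$$\Omega\to0,\qquad D\to\infty\qquad\text{as }|y|\to\infty .\tag{10}$$
Multiply the term $\bar t\,d\ln\Omega$ in (9) by a fixed cutoff that equals one for $\bar t\ge3$ and vanishes for $\bar t\le2$.

Let $g$ be the metric of Section 4 for $R=\bar t^{1/2}$ and $t_0=1$. The constant rescalings made there affect none of the estimates. Define
$$g_{\Omega,D}=\Omega^2\cdot\big(g\text{ with }dz\text{ replaced by }D\,dz\big).\tag{11}$$
This agrees with the modified metric (9) on $1\le\bar t\le2$. Use the metrics just constructed on $\bar t\ge1$ in both quadrants $uv>0$, and use (11) on the rest of $M$. It remains to check the energy conditions outside $\{\bar t>3\}$.

Fix a small neighbourhood $|w|<w_2$ of the horizons. Outside it, $g$ is uniformly strictly admissible, by the compactness in §4.3. After constant rescalings at each point, the new 2-jet differs from that of $g$ by $O(\epsilon)$. This estimate is uniform, because the flows of $\partial_x$ and $\partial_z$ and the $(s,z)$ scaling remain isometries. So strict admissibility persists.

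In $|w|<w_2$ we compute directly. The factor $D$ adds $-D_{yy}D^{-1}r^{-2}g_\perp$ to (5). With $\varphi=\ln\Omega$, the conformal factor adds
$$-2\nabla^2\varphi+2\,d\varphi^2-(\Box\varphi+2|d\varphi|^2)\,g_{1,D}.$$
The Hessian has no components within the $(u,v)$ plane. So these terms change $a$ and the transverse block by $O(\epsilon)$, leave $\beta$ unchanged, and add the mixed term
$$4\varphi_y\,\frac{r_w}{r}\,(v\,du+u\,dv)\,dy .$$
As a quadratic form this is bounded in absolute value by $C\epsilon\,(v^2du^2+u^2dv^2+g_\perp)$. The last two terms of (5) absorb it, and Lemma 1 applies.

Appendix III proves causal completeness, and this finishes Theorem 3.

## 6. Conclusion

The energy conditions and an exact Friedmann history after the Planck time, or after any other positive time, do not imply an initial singularity when space is flat or hyperbolic and simply connected.

The flat radiation model also has an upper limit of temperature, as sought in [1]. Since $R\propto t^{1/2}$ is self-similar, one model rescales to give every $t_0$. All eigenvalues of $T^i{}_j$ on $M$ are therefore at most $C_0\,\rho(t_0)$ in absolute value. Here $C_0$ is an absolute constant, which we have not estimated. The temperature assigned by Stefan's law never exceeds $C_0^{1/4}$ times its value at $t_0$.

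Exact symmetry of the late universe is not needed. Suppose a metric $g'$ is uniformly $C^2$ close to the flat model on a slab $t_0\le t\le t_2$ where the inequalities of (A4) hold. A cutoff in $t$ joins $g'$ to our metric and keeps strict admissibility. Every past directed causal geodesic entering the slab crosses it and is then complete.

The loss of chronology in Theorem 2 is unavoidable for radiation. The Hawking–Penrose theorem [2, §8.2, Theorem 2] states that chronology, the strong energy condition, the generic condition and a closed trapped surface imply causal incompleteness. Spheres of radius greater than $1/H$ in $M_+$ are past trapped, so chronology is the only hypothesis that can fail.

The results have three limitations.

- The source is prescribed through the field equations, not derived from a matter Lagrangian.
- We make no claim that the horizons are stable.
- In the open model the curvature is unbounded as $|y|\to\infty$, although no causal geodesic gets there in finite affine parameter.

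## Appendix I

### To show that the flat model is geodesically complete

A geodesic on a bounded parameter interval extends if it has an endpoint [3, Lemma 5.8]. The following lemma, with $\Omega=D=1$, gives the completeness in Theorem 1.

**Lemma 2.** *Let $g$ be a metric of Section 4, and let $\Omega(y)$ and $D(y)$ be smooth and positive. Let $\gamma:[0,\lambda_*)\to M$ be a geodesic of $g_{\Omega,D}$ with $\lambda_*<\infty$. If $\ln\Omega$, $\ln D$ and their first derivatives are bounded along $\gamma$, then $\gamma$ has an endpoint.*

*Proof.* Let $\nu$ be the squared norm of the affine tangent. Use the parameter $\sigma$ with $d\lambda=\Omega^2d\sigma$, which also has finite range. The motion has Hamiltonian
$$\tfrac12\big(g_{1,D}^{ij}p_ip_j-\nu\Omega^2\big)=0 .$$
The momenta $E=-p_x$ and $p_z$ are constant.

For $s\ge s_1$,
$$r^2(\dot s^2+\dot y^2)+c^2D^2\dot z^2=E^2/N^2+\nu\Omega^2 .$$
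So $\dot s$, $\dot y$, $\dot z$ and $p_y$ are bounded there.

In the planar zone the Hamiltonian is
$$-\frac{2p_up_v}{Q}+\frac{\Pi}{2},\qquad \Pi=r^{-2}(p_y^2+D^{-2}p_z^2)-\nu\Omega^2 .$$
Since $r$ is bounded below, $\dot p_y=-\frac12\partial_y\Pi$ is bounded. Thus $p_y$, $\dot y$ and $\dot z$ are bounded on all of $\gamma$, and $\Pi$ is bounded in the planar zone.

In $M_\pm$ we have $\dot t^2=E^2/R^2+\Pi$, which is bounded. So $w$ stays in a compact subinterval of $(-\infty,w_+)$. In the planar zone $\dot\tau^2=E^2+F\Pi$. Hence $\dot w$ is bounded, and $w$, $y$ and $z$ converge.

If the limit of $w$ is not zero, then $\dot x$ is eventually bounded, because $E$ is constant. So $\gamma$ has an endpoint.

If the limit is zero, $\gamma$ is eventually in the planar zone. Hamilton's equations and the constraint give
$$\dot u=-\frac{2}{Q}\,p_v,\qquad\dot p_v=-\frac12\Big(\frac{Q_w}{Q}\Pi+\partial_w\Pi\Big)u .$$
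This is a linear system with bounded coefficients, so $u$ converges. The same argument applies to $v$. ∎

## Appendix II

### To show that the generic condition can be imposed

We send a small pulse of positive energy across each horizon. The resulting shift of the generators is the effect studied by Dray and 't Hooft [15].

**The perturbation.** Choose $\delta>0$ with $\delta^2<w_1$, such that (5) holds near the box $B=\{|u|,|v|\le\delta\}\times\mathbb R^2$. Let $\phi(u)=\exp(-1/(\delta^2-u^2))$ for $|u|<\delta$, and $\phi=0$ otherwise. Put
$$\zeta(u)=\int_{-\infty}^u u'\phi(u')\,du',\qquad \Xi=\frac{Q}{r_w}\Big|_{w=0}\frac{\phi(u)\phi(v)}{\phi(0)} .$$
Then $\zeta$ is supported in $[-\delta,\delta]$ and $\zeta(0)<0$. The functions $\phi$ and $\zeta$, and each of their derivatives, are $O(\sqrt\phi)$. For small $\varepsilon>0$ replace $g_\parallel$ and $r$ by
$$g_\parallel^\varepsilon=-Q\,du\,dv-\varepsilon\,\Xi\,(du^2+dv^2),\qquad r^\varepsilon=r+\varepsilon\,\frac{\zeta(u)\zeta(v)}{\zeta(0)} .$$
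The metric changes only in $B$, which is compact modulo translations. So the invariants stay bounded. Time reversal remains an isometry.

**Energy conditions.** Let $l=\partial_u-(\varepsilon\Xi/Q+O(\varepsilon^2))\partial_v$ be null, and write $\nabla_ll=\varkappa l$. Then
$$\mathcal N:=\mathrm{Ric}(l,l)=-\frac2{r^\varepsilon}\big(l(l r^\varepsilon)-\varkappa\,l r^\varepsilon\big),$$
$$l r^\varepsilon=r_wv+\varepsilon\Big[u\phi(u)\frac{\zeta(v)}{\zeta(0)}-\frac{\Xi}{Q}\,r_wu\Big]+O(\varepsilon^2).$$
On $v=0$ the bracket vanishes. So there $l r^\varepsilon=O(\varepsilon^2)$ and $l(lr^\varepsilon)=-\varepsilon\phi(u)+O(\varepsilon^2)$. The first variation of $\mathcal N$ on $v=0$ is therefore $2\phi(u)/r_h$, where $r_h=r|_{w=0}$.

The quantity $\mathcal N$ is a smooth function of the 2-jet of the metric. The perturbation and its derivatives up to third order are $O(\varepsilon\sqrt{\phi(u)})$. Taylor's theorem gives, on $B$ and for small $\varepsilon$,
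$$\mathcal N\ \ge\ \beta v^2+\frac{2\varepsilon\phi(u)}{r_h}-C\varepsilon|v|\sqrt{\phi(u)}-C\varepsilon^2\phi(u)\ \ge\ \frac{v^2+\varepsilon\phi(u)}{C'} .$$
The same holds, with $u$ and $v$ exchanged, for the other null field $\tilde l$ and $\tilde{\mathcal N}=\mathrm{Ric}(\tilde l,\tilde l)$.

Let $\vartheta,\tilde\vartheta$ be the coframe dual to $l,\tilde l$. The metric is still a warped product, so
$$\mathrm{Ric}=a^\varepsilon(g^\varepsilon_\perp-g^\varepsilon_\parallel)+(b^\varepsilon-a^\varepsilon)g^\varepsilon_\perp+\mathcal N\vartheta^2+\tilde{\mathcal N}\tilde\vartheta^2 .$$
By continuity $0<a^\varepsilon<b^\varepsilon$, and Lemma 1 gives the energy conditions.

**Genericity.** In $M_0$, a nonzero causal vector $X$ with $\mathrm{Ric}(X,X)=0$ must now be tangent to a null generator of $\{v=0,\ |u|\ge\delta\}$ or of $\{u=0,\ |v|\ge\delta\}$. Each such generator, when continued, enters the interior of $B$, where $\mathrm{Ric}(X,X)>0$. Every inextendible causal geodesic meets $M_0$. So each has a point with $\mathrm{Ric}(\dot\gamma,\dot\gamma)>0$.

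**Completeness.** Let $\gamma$ be a future causal geodesic on $[0,\lambda_*)$ with $\lambda_*<\infty$. The momentum $p_z$ is still conserved, but $E$ can change in $B$. We must exclude infinitely many returns to $B$ through the rotating regions.

Consider the quadrant $u<0<v$ outside $B$. There $E>0$, and causality gives $c|\dot z|\le E/N$. From (6),
$$E\dot x-p_z\dot z=E^2/N^2-c^2\dot z^2\ge0 .$$
Thus $\dot x\ge-|p_z|/(Nc)$. Since $\dot x>0$ for $s\le s_1$, we obtain
$$\dot x\ge-C|p_z|,\tag{12}$$
with $C$ independent of $E$.

Take a segment of $\gamma$ with ends in $B$ and interior outside $B$, and suppose that it leaves the planar zone. Since the signs of $u$ and $v$ cannot decrease, it visits only one rotating region, say that in $u<0<v$.

At its first point with $w=-w_1$ we have $|u|\le\delta$, so $|v/u|\ge w_1/\delta^2$. At its last such point we have $v\le\delta$, so $|v/u|\le\delta^2/w_1$. Between these points $x$ falls by at least $\kappa^{-1}\ln(w_1/\delta^2)>0$. By (12) and $\lambda_*<\infty$, there are only finitely many such segments.

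Two cases remain.

- If $\gamma$ eventually avoids $B$, Lemma 2 gives an endpoint.
- Otherwise $\gamma$ meets $B$ arbitrarily near $\lambda_*$ and eventually stays in the planar zone. There $u+v$ increases, so it is at most $2\delta$. Also $|\dot u-\dot v|\le2(\dot u+\dot v)$ for small $\varepsilon$. So $u$ and $v$ converge. Causality then gives $|\dot y|+|\dot z|\le C(\dot u+\dot v)$, and $\gamma$ has an endpoint.

Time reversal gives past completeness. This proves Theorem 2. ∎

## Appendix III

### To show that the open model is causally complete

Let $\gamma$ be a future causal geodesic on $[0,\lambda_*)$ with $\lambda_*<\infty$. The signs of $u$ and $v$ never decrease, so we may assume that they are constant.

**Case $uv>0$.** The function $\bar t$ is monotone along causal curves in $1\le\bar t\le e^2$. So $\gamma$ eventually stays in one of the regions $\bar t\ge3$, $2\le\bar t\le3$ or $\bar t\le2$.

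In the first region $t$ is monotone. It is bounded, because $|dt/d\lambda|$ is bounded in the Friedmann part. Causality bounds $|d\xi/dt|$ by $Ct^{-1/2}$, which is integrable, so $\xi$ converges. The metric coefficients are then bounded above and below along $\gamma$. So $x$ and $z$ converge too.

The second region is treated in the same way, using $\bar t$ and $y$.

In the third region $|dy|\le|d\tau|/(r\sqrt F)$, which is integrable up to the horizon. So $y$ is bounded and Lemma 2 applies.

**Case $uv=0$.** Here $\gamma$ is a horizon generator and $y$ is constant. Lemma 2 applies.

**Case $uv<0$.** By Lemma 2 it suffices to bound $y$. By symmetry take $u<0<v$, and normalise $E=1$. In the parameter $\sigma$ with $d\lambda=\Omega^2r^2d\sigma$, the motion in $(s,y)$ has Hamiltonian $\frac12(p_s^2+p_y^2+W)=0$, where
$$W=\frac{r^2}{c^2}\Big(\frac{p_z}{D}+f\sin ny\Big)^2-\frac1{j^2}-\nu\Omega^2r^2,\qquad j=\frac Nr,\qquad\nu\le0 .$$

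On $[0,s_4]$ we have $c=r$, $N'=\frac12rF_\tau>0$ and $r'\le0$. So $j(0)=0$ and $j'\ge j_0>0$. Since $f,f'\ge0$,
$$\partial_sW\ge\frac{2j'}{j^3}-\frac{2|p_z|f'}{D}-C|\nu|\Omega^2 .$$
By (10) there is a $y_1$ such that, for $|y|\ge y_1$, we have $|p_z|/D\le1$ and
$$\ddot s=-\tfrac12\partial_sW\le-\frac{j'}{2j^3}\qquad\text{whenever }s\le s_4 .\tag{13}$$

Put $\ell=\pi j(s_4)/(\sqrt2\,j_0)$. Start at a point of $\gamma$ with $s=s_*<s_4$ and $|y|>y_1+\ell$. Follow $\gamma$, forwards or backwards, in a direction in which $s$ is initially nonincreasing. While $|y|\ge y_1$, equation (13) shows that $s$ decreases and
$$\dot s^2\ge\tfrac12\big(j^{-2}-j(s_*)^{-2}\big).$$
The constraint gives $\dot y^2\le j^{-2}$. Hence
$$|\Delta y|\le\sqrt2\int_0^{s_*}\frac{ds}{\sqrt{1-j^2/j(s_*)^2}}\le\ell .\tag{14}$$
So $|y|$ stays above $y_1$, and (14) holds on the whole of $\gamma$ in that direction.

Suppose now that $y$ is unbounded. Then $\gamma$ has a point with $|\sin ny|=1$ and $|y|>\max(y_1,|y(0)|)+\ell$. At that point $W\le0$ and (7) force $s<s_4$, so (14) applies. In the backward direction it contradicts $|y|>|y(0)|+\ell$. In the forward direction it contradicts unboundedness. Hence $y$ is bounded.

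In every case $\gamma$ has an endpoint. Time reversal gives past completeness. ∎
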